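\documentclass[twoside,final]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\al}{\alpha}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the F\"oldes--Sy theorem]{A short proof of the F\"oldes--Sy theorem on invariant measures for the SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"oldes and Sy constructed an infinite dimensional invariant measure for the Surface Quasi-Geostrophic (SQG) equation, carried by initial data of unique global solutions. We give a short, self-contained proof of their theorem. Krylov's estimate for semimartingales is replaced by the test function $(1-|y|^2)_+^3$, the parabolic compactness theory by the Arzel\`a--Ascoli theorem for single Fourier modes, and the stability estimate in $H^1$ by interpolation. Only the finite dimensional It\^o formula is used.

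\noindent\textbf{Keywords}: SQG equation, invariant measures, fluctuation-dissipation method, Hausdorff dimension

\noindent\textbf{MSC}: 35Q35, 35R60, 60H15, 28A78
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of F\"oldes and Sy \cite{FS} on the SQG equation
\begin{equation}\label{sqg}
\theta_t+B(\theta)=0,\qquad B(\theta)=R^\perp\theta\cdot\nabla\theta .
\end{equation}
Their theorem produces an invariant measure for \eqref{sqg} as a limit, for $\al\to0^+$, of stationary measures of
\begin{equation}\label{sqgs}
d\theta+B(\theta)\,dt=-\al\cL(\theta)\,dt+\sqrt\al\sum_{j\ge1}a_je_j\,dW_j,\qquad
\cL(\theta)=\Delta^2\theta-\operatorname{div}(|\nabla\theta|^2\nabla\theta).
\end{equation}

We first describe the setting. The unknown is a real function with zero mean on $\TT=\RR^2/(2\pi\mathbb Z)^2$. We put $\Lambda=(-\Delta)^{1/2}$ and $R^\perp=\nabla^\perp\Lambda^{-1}$, and we write $\|\cdot\|$ for the $L^2$ norm and $\|\theta\|_s=\|\Lambda^s\theta\|$. The $e_j$ form an orthonormal basis of zero mean eigenfunctions of $-\Delta$, with eigenvalues $1=\lambda_1\le\lambda_2\le\cdots$. The $W_j$ are independent Brownian motions and the $a_j$ are real numbers. Set
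\[
A_s=\sum_{j\geq 1}\lambda_j^sa_j^2,\qquad M(\theta)=\tfrac12\|\theta\|^2,\qquad E(\theta)=\tfrac12\|\theta\|_{-1/2}^2,\qquad
D(\theta)=\|\Delta\theta\|^2+\|\nabla\theta\|_{L^4}^4 ,
\]
with $D=\infty$ outside $H^2$. Both $M$ and $E$ are conserved by \eqref{sqg}, and $D(\theta)=\ip{\cL(\theta)}{\theta}$ is the rate of dissipation.

Smooth solutions of \eqref{sqg} exist locally in time \cite{CMT}, but the Cauchy problem is ill posed in $H^2$ \cite{JK}. The fluctuation-dissipation method, introduced by Kuksin for the 2D Euler equation \cite{Kuk04,KS}, selects data for which a bound in $L^2_tH^2_x$ nevertheless holds on every finite time interval. Measures on smoother spaces were obtained by Latocca \cite{Lat} for the Euler equations, and by F\"oldes and Sy \cite{FS24} for a class of models that includes SQG. These works use other dissipation operators, so they concern other measures.

A \emph{stationary solution} of \eqref{sqgs}, for $\al\in[0,1]$, is a process $\theta=\sum_j\theta_je_j$, on some filtered probability space carrying the $W_j$, with the following properties. The law of $\theta(t)$ does not depend on $t$, the $\theta_j$ are continuous and adapted, and almost surely $\int_0^tD(\theta)\,ds<\infty$ and
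\begin{equation}\label{mode}
\theta_j(t)=\theta_j(0)-\int_0^t\ip{B(\theta)+\al\cL(\theta)}{e_j}\,ds+\sqrt\al\,a_jW_j(t)
\end{equation}
for all $j$ and $t\ge0$. The law of $\theta(t)$ is then called a \emph{stationary measure}. An invariant measure of the Markov semigroup is stationary in this sense, because the solution can be started from it. Hence everything below applies to the measures $\mu_\al$ of \cite{FS}.

\begin{Thm}\label{thm:stat}
Let $A_0<\infty$ and $\al\in(0,1]$. Then \eqref{sqgs} has a stationary measure. Every stationary measure $\mu_\al$ satisfies
\begin{equation}\label{mom}
\int M^qD\,d\mu_\al\le C_q,\qquad q=0,1,2,\dots,
\end{equation}
where $C_0=A_0/2$ and $C_q$ depends only on $q$ and $A_0$.
\end{Thm}

The main result is \cite[Theorem 1.2]{FS}, which we state with the same numbering of its parts. Let $X=C(\RR_+,H^1)\cap L^2_{\rm loc}(\RR_+,H^2)$.

\begin{Thm}\label{thm:main}
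Let $A_0<\infty$, and let $\mu_\al$ be any stationary measures of \eqref{sqgs}. Every sequence $\al_k\to0^+$ has a subsequence along which $\mu_{\al_k}$ converges, weakly on $H^s$ for all $s<2$, to a probability measure $\mu$ with the following properties.
\begin{enumerate}[(1)]
\item $\mu(H^2)=1$.
\item The set $\Sigma$ of initial data for which \eqref{sqg} has a solution in $X$ is Borel, and $\mu(\Sigma)=1$. For $\theta_0\in\Sigma$ this solution is unique in $X$. We denote it by $\rho_t\theta_0$.
\item Let $\theta_0^k,\theta_0\in\Sigma$, $\theta_0^k\to\theta_0$ in $H^1$, and $T>0$. Then $\rho_t\theta_0^k\to\rho_t\theta_0$ in $C([0,T],L^2)$. The convergence holds in $C([0,T],H^1)$ if the solutions are bounded in $L^2((0,T),H^2)$. In particular, there are sets $\Sigma_R\subset\Sigma$ with $\mu(\Sigma_R)\ge1-A_0/(2R)$ such that the flow is $H^1$-continuous on $\RR_+\times\Sigma_R$ for every $R>0$.
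\item $\mu$ is invariant under $\rho_t$.
\item $\mu$ satisfies \eqref{mom}, so that $\int(\|\theta\|_{H^2}^2+\|\theta\|_{W^{1,4}}^4)\,d\mu<\infty$, and
\begin{equation}\label{bal}
\int I\,d\mu=\frac{A_{-1/2}}2,\qquad\text{where}\quad
I(\theta)=\|\theta\|_{3/2}^2+\int_{\TT}|\nabla\theta|^2\nabla\theta\cdot\nabla\Lambda^{-1}\theta\,dx .
\end{equation}
\end{enumerate}
If $a_j\neq0$ for all $j$, then in addition:
\begin{enumerate}[(1),start=6]
\item $\mu(K)=0$ for every Borel set $K$ of finite Hausdorff dimension in $L^2$, and in particular for every compact $K\subset H^1$ of finite Hausdorff dimension.
\item The laws of $M$ and $E$ under $\mu$ are absolutely continuous with respect to the Lebesgue measure on $\RR$.
\end{enumerate}
\end{Thm}

\begin{Rmk}
The wording differs from that of \cite{FS} (we refer to the arXiv version) in three places. In each of them we state what the proof in \cite{FS} uses or yields.
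\begin{enumerate}[(a)]
\item The condition $a_j\ne0$ is omitted from the statement in \cite{FS}, but Section 6 there relies on it. Some such condition is necessary, since $\mu=\delta_0$ when all the $a_j$ vanish.
\item The second term of $I$ is printed in \cite{FS} with a minus sign. This is a misprint: $I(\theta)=\ip{\cL(\theta)}{\Lambda^{-1}\theta}$, as in the It\^o computation of Section 3 there.
\item Part (3) is stated in \cite{FS} simply as continuity on $H^1$. The estimate that proves it contains the $L^2_tH^2_x$ norms of both solutions, and these are held fixed as the data approach each other. Part (3) makes this bound explicit and removes it for convergence in $L^2$. We do not prove, and do not know, that it can be removed for convergence in $H^1$.
\end{enumerate}
In two respects we obtain more. Part (6) needs no compactness. Also, Section 6 of \cite{FS} sets aside a possible atom at the origin, whereas we show that there is none, so (6) and (7) hold for $\mu$ itself.
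\end{Rmk}

The main simplification concerns (6). Following Kuksin \cite{Kuk08,KS}, the proof in \cite{FS} maps $\mu_\al$ to $\RR^n$ by $n$ conservation laws. It then shows that the image is absolutely continuous, uniformly in $\al$, using Krylov's estimate and lower bounds for a determinant. We keep the map, but observe that absolute continuity is more than is needed. Since $n$ is arbitrary, \emph{any} lower bound on the dimension of the image that tends to infinity with $n$ will do. A single test function gives the bound $\log_2(n/5)$, see Lemma \ref{lem:dim}. That lemma is a weak relative of the regularity theorems in \cite{BKR,DR}. Freezing the coefficients of a PDE for a measure at a typical point is a known device, see \cite{DR,AR}.

There are three further simplifications. One compactness statement for Fourier coefficients both constructs $\mu_\al$ and passes to the limit $\al\to0$. It replaces the well posedness theory for \eqref{sqgs} and the parabolic embeddings of \cite{FS}. Next, one identity, \eqref{fp}, gives (5), (6) and (7), and it comes from the It\^o formula in finite dimensions. Finally, stability in $H^1$ follows from stability in $L^2$ by interpolation, so that Yudovich's argument is needed only once.

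The choice of $\cL$, and the plan of passing to the limit in the solutions rather than in the data, are taken from \cite{FS}. The construction of stationary solutions from Galerkin approximations goes back to Flandoli and G\k{a}tarek \cite{FG}. The deduction of (7) from a balance relation is due to Shirikyan \cite{Shi}, who used local times; a version of it appears in \cite{FS}. No result of these papers is used in our proofs.

\smallskip
\paragraph{\bfseries Organization of the paper.}
Section \ref{sec:stat} constructs stationary measures, and Section \ref{sec:est} proves the estimates for them. Parts (1)--(5) of Theorem \ref{thm:main} are proved in Section \ref{sec:lim}, and parts (6) and (7) in Section \ref{sec:qual}.

\subsection{General notations}
\begin{itemize}[label=$\ast$]
\item $\ip\cdot\cdot$ is the $L^2$ pairing, and $G:H=\sum_{i,l}G_{il}H_{il}$ for matrices. Constants $C$ never depend on $\al$.
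\item $C^2_b$ consists of the $C^2$ functions that are bounded together with their first two derivatives. $F_*\mu$ is the image of $\mu$ under $F$, and $\mathcal H^d$ is the Hausdorff measure.
\item $D$ is convex and continuous on $H^2$, and it dominates $\|\cdot\|_2^2$. Hence it is lower semicontinuous under convergence of Fourier coefficients.
\item The embedding $H^{1/2}\subset L^4$ and the inequalities of H\"older and Young give, for $\theta$ and $w$ with zero mean,
\begin{gather}
2M(\theta)\le D(\theta),\qquad \|\theta\|\le\|\theta\|_1\le CD(\theta)^{1/4},\qquad \|R^\perp\theta\|_{L^4}\le C\|\theta\|_{1/2},\label{el1}\\
\|R^\perp\theta\cdot\nabla w\|\le C\|\theta\|_{1/2}\|w\|_{3/2},\qquad \|B(\theta)\|\le CD(\theta)^{1/2},\qquad |\ip{\cL(\theta)}{v}|\le D(\theta)+D(v).\label{el2}
\end{gather}
Here $v$ need not have zero mean.
\end{itemize}

\section{Stationary measures for the stochastic equation}\label{sec:stat}

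In this section we prove a compactness statement and deduce the existence part of Theorem \ref{thm:stat}. The same statement will give the inviscid limit.

\begin{Prop}\label{prop:com}
Let $\al_k\to\al$ in $[0,1]$. Let $\theta^k$ be processes with continuous adapted coefficients that satisfy \eqref{mode}, with parameter $\al_k$ and Brownian motions $W^k_j$, for $j\le k$. Assume that the law $\pi_k$ of $\theta^k(t)$ does not depend on $t$, and that $\int D\,d\pi_k\le A_0/2$. Then a subsequence of $(\pi_k)$ converges, weakly on $H^s$ for all $s<2$, to a stationary measure $\pi$ of \eqref{sqgs} with parameter $\al$, and $\int D\,d\pi\le A_0/2$.
\end{Prop}

\begin{proof}
The functionals $\ip{B(\theta)}{e_j}$ and
\[
\ip{\cL(\theta)}{e_j}=\lambda_j^2\theta_j+\int_{\TT}|\nabla\theta|^2\nabla\theta\cdot\nabla e_j\,dx
\]
are continuous on $H^{3/2}\subset W^{1,4}$, and they are bounded by $C(j)(1+D(\theta)^{3/4})$. So for fixed $j$ and $T$, the drift $h^k_j=\ip{B(\theta^k)+\al_k\cL(\theta^k)}{e_j}$ is bounded in $L^{4/3}(\Omega\times(0,T))$. By H\"older's inequality, its primitive is bounded in $L^{4/3}(\Omega,C^{1/4}[0,T])$. Since also $\E\,\theta_j^k(0)^2\le A_0/2$, equation \eqref{mode} and the Arzel\`a--Ascoli theorem show that the laws of $\theta^k_j$ are tight in $C(\RR_+)$.

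Tightness in a countable product is checked coordinate by coordinate. By the theorems of Prokhorov and Skorokhod, after passing to a subsequence and changing the probability space, we may therefore assume that almost surely
\[
(\theta_j^k,W_j^k)\to(\theta_j,W_j)\quad\text{locally uniformly, for every }j.
\]
The increments of $(W^k_j)_j$ after time $t$ are independent of the history of $(\theta^k,W^k)$ up to time $t$, and independence survives the limit. Thus the $W_j$ are independent Brownian motions for the filtration generated by $(\theta,W)$. The law $\pi$ of $(\theta_j(t))_j$ is the limit of $\pi_k$, so it does not depend on $t$. By Fatou's lemma, $\int D\,d\pi\le A_0/2$. In particular $\int_0^TD(\theta)\,dt<\infty$ almost surely.

For $s<2$ and any $t$ and $N$,
\[
\|\theta^k(t)-\theta(t)\|_s^2\le\sum_{j\le N}\lambda_j^s|\theta_j^k(t)-\theta_j(t)|^2+\lambda_N^{s-2}\|\theta^k(t)-\theta(t)\|_2^2 ,
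\]
and the last term has expectation at most $2A_0\lambda_N^{s-2}$. Hence $\theta^k(t)\to\theta(t)$ in $H^s$ in probability, and $\pi_k\to\pi$ weakly on $H^s$. Taking $s=3/2$, we see that $h_j^k\to\ip{B(\theta)+\al\cL(\theta)}{e_j}$ in measure on $\Omega\times(0,T)$. By the bound in $L^{4/3}$, the convergence holds in $L^1$. So we can pass to the limit in \eqref{mode}.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm:stat}]
For $\theta=\sum_{j\le k}\theta_je_j$, the first $k$ equations \eqref{mode} form an SDE with polynomial drift. Since $\ip{B(\theta)}\theta=0$, the drift of $M(\theta)$ is at most $\al(A_0/2-D(\theta))$. Therefore solutions do not explode, they define a Feller semigroup, and the solution starting from $0$ satisfies $T^{-1}\int_0^T\E D(\theta)\,dt\le A_0/2$. The Krylov--Bogoliubov theorem gives an invariant measure $\pi_k$ with $\int D\,d\pi_k\le A_0/2$. Apply Proposition \ref{prop:com} with $\al_k=\al$.
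\end{proof}

\section{Probabilistic estimates}\label{sec:est}

This section contains the proof of \eqref{mom} and of the identity on which parts (5)--(7) rest.

By a \emph{conservation law} we mean either $E$, or a Casimir $\int_{\TT}f(\theta)\,dx$ with $f\in C^3(\RR)$, $f'(0)=0$ and $f''$, $f'''$ bounded. For example, $M$ is a Casimir. The gradient $F'(\theta)$ of a conservation law $F$ is $\Lambda^{-1}\theta$ or $f'(\theta)$. It is Lipschitz on $L^2$, and continuous on $H^2$ because $H^2\subset C^0\cap W^{1,4}$. For $\theta\in H^2$,
\begin{equation}\label{cons}
\|F'(\theta)\|\le C\|\theta\|,\qquad |F''(\theta)[v,v]|\le C\|v\|^2,\qquad D(F'(\theta))\le CD(\theta),\qquad \ip{B(\theta)}{F'(\theta)}=0 .
\end{equation}
For $E$, the third bound follows from \eqref{el1}. For a Casimir, it follows from $\nabla f'(\theta)=f''(\theta)\nabla\theta$ and $\Delta f'(\theta)=f''(\theta)\Delta\theta+f'''(\theta)|\nabla\theta|^2$. The last identity holds because $R^\perp\theta$ is divergence free and pointwise orthogonal to $\nabla\Lambda^{-1}\theta$.

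For a vector $F=(F_1,\dots,F_n)$ of conservation laws, define
\[
b_i(\theta)=\frac12\sum_ja_j^2F_i''(\theta)[e_j,e_j]-\ip{\cL(\theta)}{F_i'(\theta)},\qquad
\sigma_{il}(\theta)=\sum_ja_j^2\ip{F_i'(\theta)}{e_j}\ip{F_l'(\theta)}{e_j}.
\]
Then $F$ and $\sigma$ are continuous on $L^2$, and \eqref{el2} and \eqref{cons} give
\begin{equation}\label{bs}
|b|+|\sigma|\le C(1+D).
\end{equation}

\begin{Prop}\label{prop:fp}
Let $\mu_\al$ be a stationary measure with $\al\in(0,1]$. Then \eqref{mom} holds, and for every $F$ as above and every $\varphi\in C_b^2(\RR^n)$,
\begin{equation}\label{fp}
\int\Big(b\cdot\nabla\varphi(F)+\tfrac12\,\sigma:\nabla^2\varphi(F)\Big)\,d\mu_\al=0 .
\end{equation}
\end{Prop}

When $F$ is $M$ or $E$, it suffices to specify $\varphi$ on $[0,\infty)$.

\begin{proof}
\textbf{Step 1: It\^o's formula.} Let $S_N$ be the convolution with the Fej\'er kernel of $\TT$. It is a self-adjoint Fourier multiplier of finite rank, it is a contraction on every $L^p$, and it tends strongly to the identity on $H^2$. In particular $D(S_Nv)\le D(v)$. Put $\Phi=\varphi\circ F$. Then $\Phi_N=\Phi\circ S_N$ is a $C^2$ function of finitely many coefficients. So a stationary solution with law $\mu_\al$ satisfies
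\begin{align*}
\Phi_N(\theta(1))-\Phi_N(\theta(0))={}&\int_0^1\Big(\frac\al2\sum_ja_j^2\Phi_N''(\theta)[e_j,e_j]-\ip{B(\theta)+\al\cL(\theta)}{\Phi_N'(\theta)}\Big)dt\\
&+\sqrt\al\sum_ja_j\int_0^1\ip{\Phi_N'(\theta)}{e_j}\,dW_j .
\end{align*}
For $\theta\in H^2$, as $N\to\infty$,
\[
\Phi_N'(\theta)=S_N\Phi'(S_N\theta)\to\Phi'(\theta)\ \text{ in }H^2,\qquad
\Phi_N''(\theta)[e_j,e_j]=\Phi''(S_N\theta)[S_Ne_j,S_Ne_j]\to\Phi''(\theta)[e_j,e_j].
\]
By \eqref{cons}, the quantities $D(\Phi_N'(\theta))$, $\|\Phi_N'(\theta)\|^2$ and $|\Phi_N''(\theta)[e_j,e_j]|$ are at most $C(1+D(\theta))$, uniformly in $N$ and $j$. This bound is almost surely integrable in time. By \eqref{el2} and dominated convergence, the time integral converges almost surely and the stochastic integral converges in probability. The term containing $B$ vanishes in the limit, by \eqref{cons}. Thus
\begin{equation}\label{ito}
\Phi(\theta(1))-\Phi(\theta(0))=\al\int_0^1\Big(b\cdot\nabla\varphi(F)+\tfrac12\,\sigma:\nabla^2\varphi(F)\Big)dt+\mathcal M,
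\end{equation}
where $\mathcal M$ is a stochastic integral with quadratic variation $\al\int_0^1\sigma\nabla\varphi(F)\cdot\nabla\varphi(F)\,dt$. The left side of \eqref{ito} is bounded and has zero mean.

\textbf{Step 2: Moments.} Take $F=M$, for which $b=A_0/2-D$ and $0\le\sigma\le2A_0M$. Choose $\varphi'(x)=h(x)=x^qe^{-\varepsilon x}$ with $\varepsilon>0$, and note that $xh'\le qh$. Apart from $h(M)D\ge0$, all the integrands in \eqref{ito} are bounded, including that of the quadratic variation. Taking expectations gives
\[
\int h(M)D\,d\mu_\al=\frac12\int\big(A_0h(M)+\sigma h'(M)\big)\,d\mu_\al\le\big(q+\tfrac12\big)A_0\int h(M)\,d\mu_\al .
\]
As $\varepsilon\to0$, monotone convergence yields $\int M^qD\,d\mu_\al\le(q+\frac12)A_0\int M^q\,d\mu_\al$. Since $M^{q+1}\le M^qD$, the bound \eqref{mom} follows by induction on $q$. This completes the proof of Theorem \ref{thm:stat}.

\textbf{Step 3: Conclusion.} For general $F$ and $\varphi$, by \eqref{bs} and \eqref{mom}, every term of \eqref{ito} is integrable and $\E\mathcal M=0$. Take expectations and divide by $\al$.
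\end{proof}

\section{The inviscid limit}\label{sec:lim}

Here we prove parts (1)--(5) of Theorem \ref{thm:main}. We use the Lions--Magenes lemma \cite[Chapter 1]{LM} in the following form. If $v\in L^2((0,T),H^2)$ and $v_t\in L^2((0,T),L^2)$, then $v$ has a representative in $C([0,T],H^1)$, and $\|v\|_1^2$ is absolutely continuous with derivative $-2\ip{v_t}{\Delta v}$.

We begin with a deterministic estimate. Its first half is Yudovich's argument \cite{Yud}, carried out with the frequency splitting of Brezis and Gallou\"et \cite{BG}.

\begin{Lem}\label{lem:stab}
Let $\theta,\vartheta\in X$ solve \eqref{sqg}. Put $w=\theta-\vartheta$ and $m=\|\theta(0)\|_1+\|\vartheta(0)\|_1$. Then for all $T>0$ and $N\ge2$,
\begin{align}
\sup_{[0,T]}\|w\|^2&\le\Big(\|w(0)\|^2+\frac{m^2}N\Big)\exp\Big(C\sqrt{\log N}\int_0^T\|\theta\|_2\,dt\Big),\label{st0}\\
\sup_{[0,T]}\|w\|_1^2&\le\|w(0)\|_1^2+Cm^{3/4}\sup_{[0,T]}\|w\|^{1/4}\int_0^T\big(\|\theta\|_2^2+\|\vartheta\|_2^2\big)\,dt .\label{st1}
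\end{align}
\end{Lem}

\begin{proof}
By \eqref{el2}, $\theta_t$ and $\vartheta_t$ lie in $L^2_{\rm loc}(\RR_+,L^2)$. As $H^1\subset L^6$, we may test \eqref{sqg} with $\theta$ and with $\theta^3$, so the $L^2$ and $L^4$ norms are conserved. Hence $\|\theta\|+\|\vartheta\|\le m$ at all times. Since $R^\perp$ is bounded on $L^4$, also $\|w\|_{L^4}+\|R^\perp w\|_{L^4}\le Cm$. The difference solves
\begin{equation}\label{diff}
w_t=-R^\perp w\cdot\nabla\theta-R^\perp\vartheta\cdot\nabla w .
\end{equation}
Split $\theta=\theta^\flat+\theta^\sharp$ into the frequencies $|\xi|\le N$ and $|\xi|>N$. Then
\[
\|\nabla\theta^\flat\|_{L^\infty}\le C\Big(\sum_{0<|\xi|\le N}|\xi|^{-2}\Big)^{1/2}\|\theta\|_2\le C\sqrt{\log N}\,\|\theta\|_2,\qquad
\|\nabla\theta^\sharp\|\le N^{-1}\|\theta\|_2 .
\]
Therefore
\[
\frac d{dt}\|w\|^2=-2\int_{\TT}w\,R^\perp w\cdot\nabla\theta\,dx\le C\sqrt{\log N}\,\|\theta\|_2\Big(\|w\|^2+\frac{m^2}N\Big),
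\]
and Gronwall's lemma gives \eqref{st0}.

Next, put $y=\|\theta\|_2+\|\vartheta\|_2$. We have $\|v\|_{1/2}\le\|v\|^{3/4}\|v\|_2^{1/4}$, $\|v\|_{3/2}\le\|v\|^{1/4}\|v\|_2^{3/4}$ and $\|w\|\le m$. So \eqref{diff} and \eqref{el2} give
\[
\|w_t\|\le C\big(\|w\|_{1/2}\|\theta\|_{3/2}+\|\vartheta\|_{1/2}\|w\|_{3/2}\big)\le Cm^{3/4}\|w\|^{1/4}y .
\]
Since $\frac d{dt}\|w\|_1^2\le2y\|w_t\|$, this proves \eqref{st1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1)--(4)]
By \eqref{mom}, Proposition \ref{prop:com} applies with $\al_k\to0$. It gives the limit $\mu$, the bound $\int D\,d\mu\le A_0/2$, and hence (1). It also gives a stationary solution $\theta$ for $\al=0$ with law $\mu$. Almost surely $\theta\in L^2_{\rm loc}(\RR_+,H^2)$ and, by \eqref{el2}, $\theta_t=-B(\theta)\in L^2_{\rm loc}(\RR_+,L^2)$. By the Lions--Magenes lemma, almost every path is a solution of \eqref{sqg} in $X$.

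For every $c$ we have $N^{-1}e^{c\sqrt{\log N}}\to0$ as $N\to\infty$. So \eqref{st0} implies uniqueness in $X$. By \eqref{el2}, the solutions form a closed subset of the Polish space $X$, on which evaluation at $t=0$ is continuous and injective. Such a map sends Borel sets to Borel sets (the Lusin--Souslin theorem \cite[Theorem 15.1]{Kec}). Thus $\Sigma$ is Borel and the solution is a Borel function of its datum. Time shifts of solutions are solutions, so $\rho_t\Sigma\subset\Sigma$ and $\rho_{t+s}=\rho_t\rho_s$. Almost surely $\theta(0)\in\Sigma$ and $\theta(t)=\rho_t\theta(0)$. Both $\theta(0)$ and $\theta(t)$ have law $\mu$, which proves (2) and (4).

For (3), apply \eqref{st0} to the solutions with data $\theta_0$ and $\theta_0^k$, in this order, and let first $k\to\infty$ and then $N\to\infty$. This gives the convergence in $L^2$, and \eqref{st1} then gives the convergence in $H^1$. Finally, take
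\[
\Sigma_R=\Big\{\theta_0\in\Sigma:\int_0^\infty e^{-t}\|\rho_t\theta_0\|_2^2\,dt\le R\Big\}.
\]
By (4) and Chebyshev's inequality, $\mu(\Sigma_R)\ge1-A_0/(2R)$.
\end{proof}

Part (5) and the absence of an atom at the origin are the two endpoints of a single identity.

\begin{Prop}\label{prop:bal}
Part (5) of Theorem \ref{thm:main} holds. If $A_0>0$, then $\mu(\{0\})=0$.
\end{Prop}

\begin{proof}
The functions $M^qD$ are lower semicontinuous, so \eqref{mom} passes to $\mu$. Take $F=E$, for which $b=A_{-1/2}/2-I$ and $\sigma=\sum_ja_j^2\lambda_j^{-1}\theta_j^2\le2A_0E$. With $\varphi'(x)=e^{-\kappa x}$ and $\kappa>0$, identity \eqref{fp} reads
\begin{equation}\label{lap}
\int e^{-\kappa E}\big(A_{-1/2}-2I-\kappa\sigma\big)\,d\mu_\al=0 .
\end{equation}
The integrand is continuous on $H^{3/2}$. By \eqref{el1} and interpolation,
\[
|I(\theta)|\le\|\theta\|_1\|\theta\|_2+C\|\nabla\theta\|_{L^4}^3\|\theta\|^{1/2}\|\theta\|_1^{1/2}\le CD^{3/4}+CD^{7/8}\|\theta\|^{1/2},
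\]
so that $|I|^{8/7}\le C(1+D+MD)$. Also $\kappa\sigma e^{-\kappa E}\le2A_0\kappa Ee^{-\kappa E}\le 2A_0$. By \eqref{mom}, the integrand in \eqref{lap} is therefore uniformly integrable, and \eqref{lap} holds for $\mu$.

The term $\kappa\sigma e^{-\kappa E}$ tends to zero pointwise both as $\kappa\to0$ and as $\kappa\to\infty$. By dominated convergence, $\kappa\to0$ gives \eqref{bal}. Since $I(0)=0$, letting $\kappa\to\infty$ gives $A_{-1/2}\,\mu(\{0\})=0$.
\end{proof}

\section{Qualitative properties of the limit}\label{sec:qual}

In this section $a_j\ne0$ for all $j$, and we prove the last two parts of Theorem \ref{thm:main}. By \eqref{bs} and \eqref{mom}, for each $F$ the integrals $\int|b|\,d\mu_\al$ are bounded uniformly in $\al$.

\begin{proof}[Proof of Theorem \ref{thm:main}, part (7)]
Let $F$ be $M$ or $E$, so that $\sigma(\theta)>0$ for $\theta\ne0$. Given a continuous $g\ge0$ with compact support, put $\varphi(x)=\int_x^\infty(y-x)g(y)\,dy$ for $x\ge0$. Then $\varphi''=g$ and $|\varphi'|\le\|g\|_{L^1}$, so \eqref{fp} gives
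\[
\int g(F)\,\sigma\,d\mu_\al\le C\|g\|_{L^1}.
\]
The integrand is continuous and nonnegative, so the same bound holds for $\mu$. Thus $F_*(\sigma\mu)$ is at most $C$ times the Lebesgue measure. If $\Gamma\subset\RR$ is a Borel null set, then $\sigma=0$ $\mu$-almost everywhere on $\{F\in\Gamma\}$. Hence $\mu(F\in\Gamma)\le\mu(\{0\})=0$.
\end{proof}

For part (6) we use the Besicovitch differentiation theorem \cite[Sections 1.6 and 1.7]{EG}. Let $\nu$ and $\beta$ be finite Borel measures on $\RR^n$, let $G\in L^1(\nu)$, and let $B_r$ be the closed ball of radius $r$ about $z$. The theorem says that for $\nu$-almost every $z$, as $r\to0$,
\begin{equation}\label{bes}
\int_{B_r}|G-G(z)|\,d\nu=o(\nu(B_r)),\qquad \beta(B_r)=O(\nu(B_r)).
\end{equation}

\begin{Lem}\label{lem:dim}
Let $d\ge1$ be an integer and $n=5\cdot2^d$. Let $\nu$ and $\beta$ be finite Borel measures on $\RR^n$, and let $G\in L^1(\nu)$ take values in the positive definite symmetric $n\times n$ matrices. Assume that
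\begin{equation}\label{ell}
\Big|\int G:\nabla^2\varphi\,d\nu\Big|\le\int|\nabla\varphi|\,d\beta\qquad\text{for all }\varphi\in C^2_c(\RR^n).
\end{equation}
Then $\nu(Z)=0$ whenever $\mathcal H^d(Z)=0$.
\end{Lem}

\begin{proof}
Every positive definite matrix lies between $Q$ and $2Q$ for some positive definite $Q$ with rational entries. So it suffices to show that $\nu(Z\cap\{Q\le G\le2Q\})=0$ for each such $Q$. The change of variables $y\mapsto Q^{-1/2}y$ replaces $G$ by $Q^{-1/2}GQ^{-1/2}$. It preserves $\mathcal H^d$-null sets, and it preserves \eqref{ell} up to a constant factor in $\beta$. We may therefore assume that $Q=\Id$.

Fix a point $z$ at which $\Id\le G(z)\le2\,\Id$ and \eqref{bes} holds. Let $p(y)=(1-|y|^2)_+$ and $\psi=p^3\in C^2_c(\RR^n)$. For $|y|\le1$,
\[
-G(z):\nabla^2\psi=6p^2\operatorname{tr}G(z)-24p\;G(z)y\cdot y\ \ge\ 6np^2-48p(1-p)\ \ge\ 6np^2-12 .
\]
Moreover $6p^2\ge3$ for $|y|\le1/2$, and $|\nabla\psi|\le6$. Taking $\varphi(y)=r^2\psi((y-z)/r)$ in \eqref{ell} and using \eqref{bes}, we obtain
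\[
3n\,\nu(B_{r/2})-12\,\nu(B_r)\le-\int G(z):\nabla^2\varphi\,d\nu\le C\int_{B_r}|G-G(z)|\,d\nu+6r\beta(B_r)\le3\,\nu(B_r)
\]
for all small $r$. That is,
\[
\nu(B_{r/2})\le\frac5n\,\nu(B_r)=2^{-d}\nu(B_r).
\]
By iteration, $z$ belongs to the set $Y_m=\{z:\nu(B_r(z))\le mr^d\text{ for all }r>0\}$ for some integer $m$.

Given $\varepsilon>0$, cover $Z\cap Y_m$ by balls centered in $Y_m$ with radii satisfying $\sum_ir_i^d<\varepsilon$. This is possible because $\mathcal H^d(Z)=0$. The union of the balls has $\nu$-measure at most $m\varepsilon$. So $Z\cap Y_m$ is $\nu$-null for every $m$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (6)]
Choose an integer $d$ larger than the dimension of $K$. Let $n=5\cdot2^d$ and
\[
F_l(\theta)=\int_{\TT}\cos(l\theta(x))\,dx,\qquad l=1,\dots,n .
\]
On $L^2$, the map $F$ is bounded and Lipschitz, and $\sigma$ is bounded and continuous. In particular $\mathcal H^d(F(K))=0$.

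We claim that $\sigma(\theta)$ is positive definite for $\theta\in H^2\setminus\{0\}$. For $v\in\RR^n$,
\[
\sigma(\theta)v\cdot v=\sum_ja_j^2\ip{P(\theta)}{e_j}^2,\qquad P(x)=\sum_{l=1}^nlv_l\sin(lx).
\]
If this vanishes, then $P(\theta)$ is constant on $\TT$. The function $\theta$ is continuous, nonzero and has zero mean, so its range is a nontrivial interval. The trigonometric polynomial $P$ is constant on that interval, which forces $v=0$. This proves the claim. By Proposition \ref{prop:bal}, the least eigenvalue $\sigma_{\min}$ of $\sigma$ is positive $\mu$-almost everywhere.

Put $\nu=F_*\mu$ and $G(y)=\E_\mu(\sigma\mid F=y)$. Then $G$ is bounded. It is positive definite $\nu$-almost everywhere, because $G(y)\ge\E_\mu(\sigma_{\min}\mid F=y)\,\Id$. The measures $\beta_k=F_*(2|b|\,\mu_{\al_k})$ have bounded masses and are supported in a fixed compact set, so a subsequence converges weakly to a finite measure $\beta$. By \eqref{fp}, for $\varphi\in C_c^2(\RR^n)$,
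\[
\Big|\int\sigma:\nabla^2\varphi(F)\,d\mu_{\al_k}\Big|\le\int|\nabla\varphi|\,d\beta_k .
\]
Both integrands are bounded and continuous, so in the limit we obtain \eqref{ell}. Lemma \ref{lem:dim} gives $\mu(K)\le\nu(F(K))=0$.
\end{proof}

\end{document}
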